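\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\dom}{\mathop{\mathsf{dom}}}
\newcommand{\lub}{\mathop{\mathsf{lub}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\exit}[2]{\overset{#1,#2}{\Longrightarrow}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Deciding Trace Boundedness of WSTS with a Single Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chambart, Finkel, and Schmitz (\emph{Theor.\ Comput.\ Sci.}, 2016)
  showed how to decide whether the traces of an $\infty$-effective
  complete deterministic well-structured transition system (WSTS) form
  a bounded language, and how to compute a bounded expression when they
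  do.  We give a short, self-contained proof of this theorem, in which
  one finite tree replaces their two semi-algorithms.  Either a leaf of
  the tree witnesses unboundedness, as we show by counting the positions
  where a trace differs from a shifted copy of itself, or a bounded
  expression can be written down from the height of the tree alone.
\end{abstract}
\keywords{complete WSTS, bounded language, acceleration, finite
  reachability tree}
\maketitle

\section{Introduction}

\subsubsection*{General Context}
Following Ginsburg and Spanier~\cite{GS}, a language is \emph{bounded}
if it is contained in $w_1^\ast\cdots w_n^\ast$ for some words
$w_1,\dots,w_n$; such a product is a \emph{bounded expression}.  When
the traces of a system form a bounded language, all its finite runs can
be explored by iterating finitely many words in a fixed order.  Forward
analysis by acceleration is designed for this situation, so one would
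like to recognize it and to find the words.

\subsubsection*{The Well Structured Case}
Chambart, Finkel, and Schmitz~\cite[Theorem~2]{CFS} solved both problems
for the $\infty$-effective complete deterministic WSTS of Finkel and
Goubault-Larrecq~\cite{FG}, which include the completions of
reset/transfer Petri nets and of functional lossy channel systems.

Their proof combines two semi-algorithms.  The first enumerates bounded
expressions and tests each of them with the backward coverability
algorithm~\cite{ACJT}, run on a product with a complement automaton.
The second looks for a pattern called an \emph{increasing fork}.  To
show that a fork implies unboundedness, they unfold its accelerations,
apply the pigeonhole principle twice in a finite automaton, and invoke a
criterion from~\cite{GS}.  For the converse, they build interlocking
infinite sequences of words, states, and residual languages, using the
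well quasi ordering at two nested levels.  A refinement of this
construction bounds the depth of the search~\cite[Section~5.3]{CFS}.

We know of no other proof of this theorem.  Boundedness has since been
shown decidable for the reachability languages of vector addition
systems~\cite{CHZ} and, by a simple generic argument, for amalgamation
systems under suitable effectiveness assumptions~\cite{ASSZ}, but the
latter are incomparable with WSTS.  The Karp--Miller trees
of~\cite{BFG} are guaranteed to be finite only for a subclass of WSTS.

\subsubsection*{This Work}
We prove the theorem in Section~\ref{sec:dec} by growing one tree.  When
a branch finds a loop that can be iterated, it accelerates the loop and
must then leave it.  The proof consists of three observations.
\begin{enumerate}
\item A branch stops at the latest when it contains three states in
  ascending order, so the tree is finite.
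\item If no branch returns above an earlier state after leaving a loop,
  the height of the tree gives an explicit bounded expression.
\item If some branch does, the trace set is unbounded.  Indeed, for a
  suitable $p$, leaving a loop creates two different letters at distance
  $p$, and a bounded expression allows only a fixed number of such pairs.
\end{enumerate}
No enumeration, backward algorithm, automaton, or theorem on bounded
languages is involved.  Section~\ref{sec:further}, which the proof does
not need, recovers the characterization by forks and bounds the height
of the tree.

The tree descends from those of Karp and Miller~\cite{KM} and
Finkel~\cite{Fin}.  The idea of accelerating a loop and then following
the traces that leave it is due to~\cite{CFS}, and
Lemma~\ref{lem:basic}(ii) below is essentially the one-step case of their
Lemma~6.  Counting mismatches between a word and its shift is the usual
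way to define approximate periods in string algorithms~\cite{CFPSS,EGSZ}.
Our contributions are the use of this count as a potential on states,
the stopping rule, and the explicit expression.

\section{Background}

\subsection{A Running Example}\label{sub:ex}
Let $\nat_\omega=\nat\cup\{\omega\}$, with $\omega\pm1=\omega$.  The
system $\mathcal{S}_1$ has states $\nat_\omega^2$ ordered componentwise,
starts in $(\omega,0)$, and has two transitions
\[
  a(m,n)=(m-1,n+1)\ \text{ if }m\geq1,\qquad
  b(m,n)=(n-1,0)\ \text{ if }n\geq1.
\]
Its traces are the prefixes of the words $a^{k_1}b\cdots a^{k_r}b$ with
$k_1>\cdots>k_r\geq1$.  This language is unbounded, although no word
containing $b$ can be pumped in it.  The variant $\mathcal{S}_2$ has
instead $b(m,n)=(1,0)$ if $n\geq1$.  Its traces all lie in
$a^\ast(ba)^\ast b^\ast$.

\subsection{Definitions}

\subsubsection{Orderings}
An ordering is \emph{well} if every infinite sequence has an infinite
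non-decreasing subsequence.  A non-empty set $D$ is \emph{directed} if
any two of its elements have an upper bound in $D$.  A \emph{dcpo} is a
partial order in which each directed set $D$ has a least upper bound
$\lub D$.  A subset of a dcpo is \emph{open} if it is upward closed and
meets every directed set whose least upper bound it contains.  A partial
map $f$ is \emph{partial continuous} if it is monotone, $\dom f$ is
open, and $f(\lub D)=\lub f(D)$ for all directed $D\subseteq\dom f$.
Such maps are closed under composition~\cite[Section~3.1]{FG}.

\subsubsection{Complete WSTS}
A \emph{complete deterministic WSTS} (cd-WSTS) consists of a dcpo
$(S,\leq)$ whose ordering is well, an initial state $s_0\in S$, and a
finite alphabet $\Sigma$ whose letters denote partial continuous maps on
$S$.  (The definition in~\cite{CFS,FG} also asks that the dcpo be
continuous, which we do not need.)  A word $w$, applied from left to
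right, then denotes a partial continuous map too.  We write
$s\step{w}s'$ for $w(s)=s'$, and call this a \emph{single step} if $w$
is a letter.  The set of \emph{traces} of a state $s$ is
\[
  T(s)=\{w\in\Sigma^\ast\mid s\in\dom w\},
\]
and the system is \emph{trace bounded} if $T(s_0)$ is bounded.

\subsubsection{Accelerations}
Let $u\in\Sigma^+$ and suppose that $u(s)$ is defined and $s\leq u(s)$.
By monotonicity $s\leq u(s)\leq u^2(s)\leq\cdots$, and the least upper
bound of this chain is written $u^\omega(s)$.

\begin{lemma}\label{lem:basic}
  \textup{(i)} If $s\leq t$, then $T(s)\subseteq T(t)$.

  \textup{(ii)} Let $s\leq u(s)$.  If $u^kw\in T(s)$ for some $k$, then
  $w\in T(u^\omega(s))$.  Conversely, if $w\in T(u^\omega(s))$, then
  $u^kw\in T(s)$ for all large enough $k$.
\end{lemma}
\begin{proof}
  The set $\dom w$ is upward closed, which gives (i) and the first half
  of (ii).  It is open, so if it contains $u^\omega(s)$, it contains some
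  $u^k(s)$, and hence all later terms of the chain.
\end{proof}

\subsection{Working Hypotheses}\label{sub:hyp}
As in~\cite{FG}, a cd-WSTS is \emph{$\infty$-effective} if it comes with
procedures to decide $\leq$, to decide whether $s\in\dom a$ and then
compute $a(s)$, and to compute $u^\omega(s)$ from $u$ and $s$ when
$s\leq u(s)$.

In place of the second procedure, \cite{CFS} assume that $\step{a}$ is
decidable and that finite bases of predecessor sets are computable, so
that the backward algorithm can be run from a finite basis of $S$.  Our
hypotheses follow from theirs: one backward step from that basis gives a
finite basis of $\dom a$, and for $s\in\dom a$ one finds $a(s)$ by
enumerating the states $s'$ until $s\step{a}s'$.

\section{Deciding Trace Boundedness}\label{sec:dec}

\begin{theorem}[Chambart, Finkel, and Schmitz]\label{thm:main}
  There is an algorithm that, given an $\infty$-effective cd-WSTS,
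  decides whether it is trace bounded and, if so, outputs words
  $w_1,\dots,w_n$ with $T(s_0)\subseteq w_1^\ast\cdots w_n^\ast$.
\end{theorem}

The algorithm builds the tree of Definition~\ref{def:tree}, which is
finite and computable by Lemma~\ref{lem:finite}.  If the tree has no
witness, it outputs the expression of Lemma~\ref{lem:bounded}.
Otherwise it answers ``unbounded'', which is correct by
Lemma~\ref{lem:unbounded}.

\subsection{The Exit Tree}
An \emph{exit step} accelerates a word $u\in\Sigma^+$ and then reads a
different word $x$ of the same length:
\[
  s\exit{u}{x}s'\quad\text{if}\quad
  s\leq u(s),\quad |x|=|u|,\quad x\neq u,\quad\text{and}\quad
  s'=x(u^\omega(s)).
\]
In a tree labeled by states, say that a node labeled $s$ \emph{covers} a
proper ancestor labeled $t$ if $t\leq s$.

\begin{definition}\label{def:tree}
  The \emph{exit tree} has its root labeled $s_0$.  A node labeled $s$
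  is treated by the first of the following rules that applies.
  \begin{enumerate}
  \item[(R1)] If it covers an ancestor, and the path from that ancestor
    contains an exit step, then it is a leaf, called a \emph{witness}.
  \item[(R2)] If it covers an ancestor, take the nearest one, with label
    $t$.  The path from there consists of single steps and spells a word
    $u\in\Sigma^+$.  As $t\leq u(t)=s$, monotonicity gives $s\leq u(s)$.
    The node gets one child for each exit step $s\exit{u}{x}s'$ with
    this $u$.
  \item[(R3)] Otherwise it gets one child for each single step
    $s\step{a}s'$.
  \end{enumerate}
  In (R2) and (R3), the child is labeled $s'$ and the edge records the
  step.
\end{definition}

In our running example both trees are paths:
\begin{align*}
  \mathcal{S}_1:\quad&(\omega,0)\step{a}(\omega,1)\exit{a}{b}(\omega,0),\\
  \mathcal{S}_2:\quad&(\omega,0)\step{a}(\omega,1)\exit{a}{b}(1,0)
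    \step{a}(0,1)\step{b}(1,0).
\end{align*}
The first ends in a witness.  In the second, the last node falls under
(R2) with $u=ab$, and has no child because no exit is possible.

\begin{lemma}\label{lem:finite}
  If three distinct nodes on a branch have, from top to bottom, labels
  $r\leq s\leq t$, then the third is a witness.  The exit tree is finite,
  and it is computable if the system is $\infty$-effective.
\end{lemma}
\begin{proof}
  The second node covers the first and is not a leaf, so it falls under
  (R2) and the branch leaves it by an exit step.  The third node covers
  the first across this step, so it is a witness.  Since $\leq$ is well,
  an infinite branch would contain three such nodes, which is absurd as
  witnesses are leaves.  Each node has finitely many children, so the
  tree is finite by K\H{o}nig's Lemma.  The rules use only the procedures
  of Section~\ref{sub:hyp}.
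\end{proof}

\subsection{Trace Boundedness}
Let $h$ be the height of the exit tree, counted in edges.  Let $E$ be
the concatenation, in any order, of the expressions $w^\ast$ for all
$w\in\Sigma^+$ with $|w|\leq h$.  Thus $E$ contains all the powers of
all the words of length at most $h$, including the empty word
$\varepsilon$.

\begin{lemma}\label{lem:bounded}
  If the exit tree has no witness, then $T(s_0)$ is contained in the
  bounded expression $E^{2h+2}$.
\end{lemma}
\begin{proof}
  For every state $s$,
  \begin{equation}\label{eq:single}
    T(s)\subseteq\{\varepsilon\}\cup\bigcup_{s\step{a}s'}a\,T(s').
  \end{equation}
  If $s\leq u(s)$, then moreover, for this fixed $u$,
  \begin{equation}\label{eq:exit}
    T(s)\subseteq u^\ast\Sigma^{<|u|}\cup
    \bigcup_{s\exit{u}{x}s'}u^\ast x\,T(s').
  \end{equation}
  Indeed, write a trace of $s$ as $u^kz$ with $k$ maximal.  Then
  $z\in T(u^\omega(s))$ by Lemma~\ref{lem:basic}(ii), and $z$ is either
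  shorter than $u$ or starts with a word $x\neq u$ of length $|u|$.

  Every node falls under (R2) or (R3), and the words $a$, $u$, $x$ used
  in the tree have length at most $h$.  By \eqref{eq:single} and
  \eqref{eq:exit}, a trace of a node's label therefore lies in $E^2$ or
  in $E^2\,T(s')$ for the label $s'$ of a child.  Starting at the root,
  we can pass to a child at most $h$ times.
\end{proof}

\subsection{Trace Unboundedness}
Fix $p\geq1$.  A \emph{mismatch} of a word $c_1\cdots c_m$ is a position
$i\leq m-p$ with $c_i\neq c_{i+p}$.  Let $\mu(s)\in\nat\cup\{\infty\}$
be the supremum, over $w\in T(s)$, of the number of mismatches of $w$.

\begin{lemma}\label{lem:unbounded}
  If the exit tree has a witness, then $T(s_0)$ is unbounded.
\end{lemma}
\begin{proof}
  Suppose that $T(s_0)\subseteq w_1^\ast\cdots w_n^\ast$, with all $w_j$
  non-empty.  Take for $p$ a common multiple of the lengths $|w_j|$ and
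  of the lengths $|u|$ in the exit steps leading to the witness.
  \begin{enumerate}
  \item[(a)] \emph{We have $\mu(s_0)\leq np$.}  In a word
    $w_1^{k_1}\cdots w_n^{k_n}$, each block $w_j^{k_j}$ has period $p$,
    so only its last $p$ positions can be mismatches.
  \item[(b)] \emph{If $s\leq t$, then $\mu(s)\leq\mu(t)$.}  This follows
    from Lemma~\ref{lem:basic}(i).
  \item[(c)] \emph{If $s\step{a}s'$, then $\mu(s)\geq\mu(s')$.}  We have
    $aT(s')\subseteq T(s)$, and adding a prefix to a word destroys no
    mismatch.
  \item[(d)] \emph{If $s\exit{u}{x}s'$ and $|u|$ divides $p$, then
    $\mu(s)\geq\mu(s')+1$.}  Let $w\in T(s')$.  By
    Lemma~\ref{lem:basic}(ii), $u^kxw\in T(s)$ for some $k$ with
    $k|u|\geq p$.  In this word, a copy of $u$ starts exactly $p$
    positions before $x$.  As $x\neq u$, this copy contains a mismatch,
    in addition to the mismatches of $w$.
  \end{enumerate}
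  By (a), (c), and (d), $\mu$ is finite and non-increasing along the
  branch of the witness, and drops at each exit step.  Hence $\mu$ is
  strictly smaller at the witness than at the ancestor it covers in
  (R1).  This contradicts (b).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Forks and Complexity}\label{sec:further}

\subsection{Increasing Forks}
The same ingredients yield the characterization
of~\cite[Proposition~5]{CFS}.  An \emph{accelerated run} is a finite
sequence of single steps and of moves from a state $t$ to $u^\omega(t)$.
An \emph{increasing fork} consists of a state $s$ reached from $s_0$ by
an accelerated run, two letters $a\neq b$, a word $v$ with
$s\leq(bv)(s)$, and an accelerated run from $a(s)$ to a state
$s_a\geq s$.

\begin{proposition}
  In a cd-WSTS, $T(s_0)$ is unbounded exactly when there is an
  increasing fork.
\end{proposition}
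\begin{proof}
  Suppose that there is a fork and that $T(s_0)$ is bounded.  Choose $p$
  as a multiple of $|bv|$ for which (a) holds.  By (c) and
  Lemma~\ref{lem:basic}(ii), $\mu$ never increases along accelerated
  runs, so $\mu(s)$ is finite.  If $w\in T(a(s))$, then $(bv)^{p/|bv|}aw$
  is in $T(s)$ and has a mismatch at its first position.  Thus
  $\mu(s)>\mu(a(s))\geq\mu(s_a)\geq\mu(s)$, a contradiction.

  Conversely, let $T(s_0)$ be unbounded.  Bounded languages are closed
  under subsets, products, and finite unions, so by \eqref{eq:single} and
  \eqref{eq:exit} we can keep the trace set unbounded while doing the
  following forever: take single steps until two states of the current
  stretch satisfy $t\leq u(t)$, then take an exit step on $u$ from the
  later one.  Let the $i$th exit use the words $u_i,x_i$ and the limit
  state $t_i$; by continuity, $u_i(t_i)=t_i$.  Pick $i<j$ with
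  $t_i\leq t_j$, and write $u_i=ybz$ and $x_i=yaz'$ with $a\neq b$.  Then
  $s=y(t_i)$ satisfies $(bzy)(s)=s$, and an accelerated run leads from
  $a(s)$ through $t_j$ to $y(t_j)\geq s$.
\end{proof}

\subsection{The Height of the Tree}
Let $\norm{\cdot}\colon S\to\nat$ be a norm, and let
$g\colon\nat\to\nat$ be monotone with $g(m)>m$ for all $m$.  As
in~\cite[Section~5.3]{CFS}, assume that $\norm{s_0}\leq n$,
$\norm{a(s)}\leq g(\norm{s})$, and
$\norm{u^\omega(s)}\leq g^{|u|}(\norm{s})$ whenever these states are
defined.

\begin{proposition}\label{prop:height}
  If the exit tree has height $h$, then there is a sequence of states
  $t_0,\dots,t_{h-1}$ with $\norm{t_i}\leq g^{3i}(n)$ for all $i$ and
  with no non-decreasing subsequence of length three.
\end{proposition}
\begin{proof}
  Take the labels of a longest branch without its last node.  The second
  property holds by Lemma~\ref{lem:finite}.  For the first, a single step
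  costs one application of $g$, and an exit step on $u$ costs $2|u|$.
  Charge the latter to the $|u|$ single steps just before it, which
  spell $u$.  No single step is charged by two exits, so $i$ edges cost
  at most $3i$.
\end{proof}

Length function theorems for controlled sequences, as used
in~\cite[Section~5.3]{CFS}, thus apply directly to the branches of the
tree.  A node has at most $|\Sigma|^h$ children, so the sizes of the
tree and of $E^{2h+2}$ are elementary in $h$ and $|\Sigma|$.

\section{One Tree is Enough for Finite Traces}
The proof of Theorem~\ref{thm:main} uses the well ordering once, in
Lemma~\ref{lem:finite}, and uses completeness only to define
accelerations and prove Lemma~\ref{lem:basic}.  It computes no
predecessors.

We have not reproved the results of~\cite[Section~6]{CFS} on infinite
traces.  These appear to need a further hypothesis when the system is
part of the input, as the following example shows.  Given a Turing
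machine $M$, take two incomparable copies $\{0,1\}\times\nat_\omega$ of
$\nat_\omega$, start in $(0,0)$, and set $a(0,n)=(0,n+1)$ and
$b(0,n)=(1,n)$.  For $n\geq1$, let $c(1,n)$ be $(1,n)$ if $n=\omega$ or
$M$ halts within $n$ steps, and $(1,n-1)$ otherwise.  This cd-WSTS is
$\infty$-effective and has computable predecessor bases, uniformly
in~$M$, and its traces lie in $a^\ast bc^\ast$.  Yet it has an infinite
trace containing $c$ if and only if $M$ halts.

\begin{thebibliography}{99}

\bibitem{ACJT} P.~A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K.
  Tsay.  Algorithmic analysis of programs with well quasi-ordered
  domains.  \emph{Inform.\ and Comput.}, 160:109--127, 2000.

\bibitem{ASSZ} A.~Anand, S.~Schmitz, L.~Sch\"utze, and G.~Zetzsche.
  Verifying unboundedness via amalgamation.  In \emph{LICS 2024}.
  arXiv:2405.10296.

\bibitem{BFG} M.~Blondin, A.~Finkel, and J.~Goubault-Larrecq.  Forward
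  analysis for WSTS, part~III: Karp--Miller trees.  \emph{Log.\ Methods
  Comput.\ Sci.}, 16(2:13), 2020.

\bibitem{CFS} P.~Chambart, A.~Finkel, and S.~Schmitz.  Forward analysis
  and model checking for trace bounded WSTS.  \emph{Theor.\ Comput.\
  Sci.}, 637:1--29, 2016.  Numbering follows arXiv:1004.2802.

\bibitem{CFPSS} R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and
  T.~Starikovskaya.  The $k$-mismatch problem revisited.  In \emph{SODA
  2016}.  arXiv:1508.00731.

\bibitem{CHZ} W.~Czerwi\'nski, P.~Hofman, and G.~Zetzsche.
  Unboundedness problems for languages of vector addition systems.  In
  \emph{ICALP 2018}.  arXiv:1802.06683.

\bibitem{EGSZ} F.~Erg\"un, E.~Grigorescu, E.~Sadeqi Azer, and S.~Zhou.
  Streaming periodicity with mismatches.  In \emph{APPROX/RANDOM 2017}.
  arXiv:1708.04381.

\bibitem{Fin} A.~Finkel.  Reduction and covering of infinite
  reachability trees.  \emph{Inform.\ and Comput.}, 89(2):144--179, 1990.

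\bibitem{FG} A.~Finkel and J.~Goubault-Larrecq.  Forward analysis for
  WSTS, part~II: Complete WSTS.  \emph{Log.\ Methods Comput.\ Sci.},
  8(3:28), 2012.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier.  Bounded ALGOL-like
  languages.  \emph{Trans.\ Amer.\ Math.\ Soc.}, 113(2):333--368, 1964.

\bibitem{KM} R.~M. Karp and R.~E. Miller.  Parallel program schemata.
  \emph{J.~Comput.\ System Sci.}, 3(2):147--195, 1969.

\end{thebibliography}
\end{document}
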